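\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\begin{flushleft}\huge
\textbf{The Optimal Covariance Condition for the Empirical Process of an Associated Random Field}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
\vspace*{2ex}
\textbf{ABSTRACT.} The empirical process underlies inference on the marginal distribution of dependent data. For a stationary associated sequence with uniform marginals, Louhichi proved that it has a Gaussian limit in $D[0,1]$ when the covariances are $O(n^{-\alpha})$ with $\alpha>4$. We determine the optimal condition, for sequences and for fields on $\Z^d$. Given a nonincreasing function $\theta$, the empirical central limit theorem holds for all stationary associated fields with covariances at most $\theta(|h|)$ if and only if $\sum_{h\ne0}\theta(|h|)^{1/2}<\infty$. The critical exponent is therefore $2d$. The proof treats a visit to a short interval as a rare event and sums its pair probabilities over lags. We apply the result to max-stable fields and to the empirical extremogram as a function of its threshold.\\
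\vspace*{2ex}
\textit{Keywords:} anticlustering; association; empirical process; extremogram; functional central limit theorem; random field
\end{flushleft}

\section{Introduction}

In many spatial models a large value at one site makes large values elsewhere more likely. Ferromagnets, percolation models and the max-stable fields used for heavy rainfall all behave in this way. The usual formalization is \textit{association}, introduced by \citet{EPW}, which requires any two nondecreasing functions of the field to be nonnegatively correlated. Two properties make it convenient:
\begin{itemize}
\item It can often be read off from the construction of a model, with no need to estimate mixing coefficients.
\item Covariances control the dependence. For example, \citet{Newman80} proved that summable covariances suffice for the central limit theorem for partial sums.
\end{itemize}

This paper asks how fast the covariances must decay for the empirical distribution function to satisfy a central limit theorem. Let $\{X_s,s\in\Z^d\}$ be a strictly stationary associated field with continuous marginal distribution function $F$. Its \textit{empirical process} is
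\begin{equation}\label{def.G}
G_n(t)=n^{-d/2}\sum_{s\in\Lambda_n}\big(\one\{U_s\le t\}-t\big),\qquad t\in[0,1],
\end{equation}
where $U_s=F(X_s)$ and $\Lambda_n=\{1,\dots,n\}^d$.

Suppose that $\cov(U_0,U_h)=O(|h|^{-\alpha})$. For $d=1$, convergence of $G_n$ in $D[0,1]$ was proved by \citet{Yu} for $\alpha>15/2$, by \citet{ShaoYu} for $\alpha>(3+\sqrt{33})/2$, and by \citet{Louhichi} for $\alpha>4$. The inequality of \citet{BPR} bounds the covariance of two indicators by a multiple of $\cov(U_0,U_h)^{1/3}$. It gives finite-dimensional convergence for $\alpha>3$, and also convergence in $L^2(0,1)$ (see \citet{OS}). \citet{Dem14} found the optimal form of this inequality, and we claim no novelty for finite-dimensional convergence at power rates. The main difficulty is tightness. For random fields, functional limit theorems were obtained by \citet{MS} and \citet{Dem15} in the setting of excursion sets. To our knowledge, no earlier result gives tightness for general associated fields when $\alpha\le3d$, and the optimal condition has remained open even for $d=1$.

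We show that $\alpha>2d$ is sufficient and that $\alpha=2d$ is not. More precisely, a nonincreasing bound on the covariances guarantees the convergence of $G_n$ exactly when its square root is summable over $\Z^d$.

One step of our proof resembles the analysis of the spatial extremogram by \citet{CDG}, which builds on \citet{DM}. They write the variance of a count of rare events as a sum of pair probabilities over lags, and split the sum at a radius tied to the rarity of the event. An anticlustering condition controls the near lags, and a mixing coefficient controls the far ones. An increment of $G_n$ over a short interval $I$ is also a centered count of rare events, namely $\{U_s\in I\}$. We use a similar split, with Newman's covariance inequality for the far lags. Here the anticlustering bound has to be derived from the covariances, and for many intervals at once. We obtain it by a recursion over block sizes, and a second recursion turns the resulting variance bound into tightness. Both recursions rest on the observation behind the inequality of \citet{HJ}: a large sum has one large term or two moderately large terms.

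Section \ref{sec.main} states the limit theorem and its optimality. Section \ref{sec.ex} constructs the counterexample from max-moving averages and then considers max-stable fields. Section \ref{sec.app} gives an application to the empirical extremogram. The limit theorem is proved in the Appendix.

\section{Asymptotics of the empirical process}\label{sec.main}

\subsection{Definitions and notation}

A finite random vector $Y$ is \textit{associated} if $\cov(f(Y),g(Y))\ge0$ for all coordinatewise nondecreasing $f$ and $g$ for which the covariance exists. A field is associated if all its finite subfamilies are. Independent variables are associated, and the property is preserved by nondecreasing maps and by limits in distribution. See \citet{EPW}.

Let $|h|=\max_i|h_i|$ for $h\in\Z^d$. The variables $U_s=F(X_s)$ are associated and uniform on $(0,1)$. Put
\[
c(h)=\cov(U_0,U_h),\qquad H_h(x,y)=\cov\big(\one\{U_0\le x\},\one\{U_h\le y\}\big).
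\]
Both quantities are nonnegative. The coefficient of \citet{CG} is
\[
u(r)=\sum_{|h|\ge r}c(h),\qquad r>0.
\]
We write $\#Q$ for the cardinality of a set $Q$, and $x_+$, $x_-$ for the positive and negative parts of $x$. The space $D[0,1]$ carries the Skorokhod topology.

\subsection{A functional central limit theorem}

We impose one condition on the dependence.\\
\ \\
(\textbf{CG}) The Cox--Grimmett coefficient satisfies
\begin{equation}\label{cond.CG}
\sum_{r=1}^\infty r^{d/2-1}\,u(r)^{1/2}<\infty .
\end{equation}

Since $u$ is nonincreasing, (\ref{cond.CG}) is equivalent to $\sum_{j\ge0}\{K^{jd}u(K^j)\}^{1/2}<\infty$, for any integer $K\ge2$.

\begin{theorem}\label{thm.clt}
Let $\{X_s,s\in\Z^d\}$, $d\ge1$, be a strictly stationary associated field with a continuous marginal distribution function, and assume \textnormal{(\textbf{CG})}. Then $\Gamma(x,y)=\sum_{h\in\Z^d}H_h(x,y)$ is finite, and
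\[
G_n\xrightarrow{d}G\quad\text{in } D[0,1],
\]
where $G$ is a centered Gaussian process with continuous paths and covariance $\Gamma$. In addition,
\begin{equation}\label{tail}
\sup_{n\ge1}\ \sup_{x>0}\ x^4\,P\Big(\sup_t|G_n(t)|>x\Big)<\infty .
\end{equation}
\end{theorem}

Appendices A and B contain the proof.

\begin{remark}
If $X_0$ has finite variance and a density bounded by $f_0$, then $c(h)\le f_0^2\cov(X_0,X_h)$ by Proposition \ref{prop.newman}(i). In that case it is enough to check (\textbf{CG}) for the covariances of $X$ itself.
\end{remark}

\subsection{Optimality of the condition}

\begin{theorem}\label{thm.sharp}
Let $\theta:\{1,2,\dots\}\to[0,\infty)$ be nonincreasing.
\begin{itemize}
\item[(i)] If $\sum_r r^{d-1}\theta(r)^{1/2}<\infty$, then the conclusions of Theorem \ref{thm.clt} hold for every strictly stationary associated field with continuous marginals and $c(h)\le\theta(|h|)$ for $h\ne0$.
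\item[(ii)] If $\sum_r r^{d-1}\theta(r)^{1/2}=\infty$, then there is a strictly stationary associated field with uniform marginals and $c(h)\le\theta(|h|)$ for $h\ne0$, such that $|G_n(1/2)|\to\infty$ in probability.
\end{itemize}
\end{theorem}

For (i), note that $u(2^l)\le C\sum_{m\ge l}2^{md}\theta(2^m)$. Hence
\[
\sum_{l\ge0}2^{ld/2}u(2^l)^{1/2}\le C\sum_{m\ge0}2^{md/2}\theta(2^m)^{1/2}\sum_{l=0}^m2^{ld/2}\le C\sum_{m\ge0}2^{md}\theta(2^m)^{1/2}<\infty,
\]
and (\textbf{CG}) holds. Part (ii) is Example \ref{ex.counter}.

\begin{remark}
The bound $c(h)=O(|h|^{-\alpha})$ guarantees the empirical central limit theorem if and only if $\alpha>2d$. The bound $c(h)=O(|h|^{-2d}(\log|h|)^{-\kappa})$ guarantees it if and only if $\kappa>2$.
\end{remark}

\section{Examples}\label{sec.ex}

\subsection{A field driven by max-moving averages}

Moving probability mass $\ell$ a distance $\ell$ across a level changes the distribution function at that level by $\ell$, but changes the mean only by $\ell^2$. We make such moves at all scales. This accounts for the square root in Theorem \ref{thm.sharp}.

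Let $\theta$ be as in Theorem \ref{thm.sharp}(ii). We may assume $\theta(r)\to0$, since otherwise we can replace $\theta(r)$ by $r^{-2d}\inf\theta$. For $j\ge1$ let
\[
r_j=\#\{r\ge1:\theta(r)\ge16^{-j}\}.
\]
If $r_j=0$, set $\xi_{j,s}=0$. Otherwise define the max-moving average
\[
\xi_{j,s}=\max\big\{\varepsilon_{j,s+k}:k\in\{1,\dots,r_j\}^d\big\},
\]
where all the $\varepsilon_{j,s}\in\{-1,1\}$ are independent and $P(\varepsilon_{j,s}=-1)=2^{-1/r_j^d}$. Then $E\xi_{j,s}=0$. The windows at $0$ and $h$ overlap in the proportion $o_j(h)=\prod_i(1-|h_i|/r_j)_+$, so $P(\xi_{j,0}=\xi_{j,h}=-1)=2^{o_j(h)-2}$ and
\begin{equation}\label{xi.cov}
\cov(\xi_{j,0},\xi_{j,h})=2^{o_j(h)}-1 .
\end{equation}

Let $\tau_j$ be the continuous function on $[0,1]$ that equals $2^{-j-2}$ for $|x-1/2|\le2^{-j-1}$, vanishes for $|x-1/2|\ge2^{-j}$, and is linear on the two remaining intervals. Its integral is $\frac38 4^{-j}$. Its nonzero slopes are $\pm1/2$, and they occur on disjoint sets for different $j$. Thus, for any sequence $z=(z_j)$ in $[-1,1]$,
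\[
F_z(x)=x-\sum_{j\ge1}z_j\tau_j(x)
\]
is a continuous, strictly increasing distribution function on $[0,1]$. Let $\zeta_s$ be iid uniform variables, independent of the $\varepsilon_{j,s}$, and set
\begin{equation}\label{def.counter}
U_s=F_{\xi_s}^{-1}(\zeta_s),\qquad \xi_s=(\xi_{j,s})_{j\ge1}.
\end{equation}

\begin{example}\label{ex.counter}
The field (\ref{def.counter}) has all the properties in Theorem \ref{thm.sharp}(ii).
\end{example}

\begin{proof}
The field is strictly stationary, and $P(U_s\le x)=EF_{\xi_s}(x)=x$. If only the terms $j\le J$ are kept, each $U_s$ is a nondecreasing function of finitely many of the independent variables $\zeta$ and $\varepsilon$. Letting $J\to\infty$ shows that the field is associated.

Given $\xi$, the $U_s$ are independent with means $\frac12+\frac38\sum_j4^{-j}\xi_{j,s}$. For $h\ne0$, the covariance (\ref{xi.cov}) is at most 1 and vanishes unless $|h|<r_j$, in which case $16^{-j}\le\theta(|h|)$. Therefore
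\[
c(h)\le\frac9{64}\sum_{j:\,16^{-j}\le\theta(|h|)}16^{-j}\le\theta(|h|).
\]

With $W_{n,j}=n^{-d/2}\sum_{s\in\Lambda_n}\xi_{j,s}$, we have
\begin{equation}\label{counter.split}
G_n(1/2)=n^{-d/2}\sum_{s\in\Lambda_n}\big(\one\{U_s\le1/2\}-F_{\xi_s}(1/2)\big)-\frac14\sum_{j\ge1}2^{-j}W_{n,j}.
\end{equation}
The first term has second moment at most $1/4$. The $W_{n,j}$ are independent in $j$. By Proposition \ref{prop.newman}(ii) and (\ref{xi.cov}), $W_{n,j}\xrightarrow{d}N(0,\sigma_j^2)$ with $\sigma_j^2\ge r_j^d\log2$, because $\sum_ho_j(h)=r_j^d$. Moreover,
\[
\sum_{j\ge1}4^{-j}r_j^d\ge\sum_{r\ge1}r^{d-1}\sum_{j:\,16^{-j}\le\theta(r)}4^{-j}\ge\frac14\sum_{r\ge1}r^{d-1}\min\{\theta(r)^{1/2},1\}=\infty .
\]
Hence $v_J=\sum_{j\le J}4^{-j}\sigma_j^2\to\infty$. For large fixed $J$, the distribution function of $\sum_{j\le J}2^{-j}W_{n,j}$ converges uniformly to that of $N(0,v_J)$. Conditioning on the remaining terms gives
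\[
\limsup_{n\to\infty}P\Big(\Big|\sum_{j\ge1}2^{-j}W_{n,j}\Big|\le x\Big)\le x\,v_J^{-1/2},\qquad x>0.
\]
Now let $J\to\infty$ and use (\ref{counter.split}).
\end{proof}

\subsection{Max-stable fields}

A stationary max-stable field with unit Fr\'echet marginals is associated (see \citet{MO}). Write $\rho(h)=\lim_{x\to\infty}P(X_h>x\mid X_0>x)$ for its extremogram.

\begin{example}
For such a field, $c(h)\le\rho(h)$. Thus Theorem \ref{thm.clt} applies if $\rho(h)=O(|h|^{-\alpha})$ for some $\alpha>2d$. For a Brown--Resnick field, parametrized so that $\rho(h)=2P(N(0,1)>\sqrt{\delta(h)})$, it suffices that $\liminf_{|h|\to\infty}\delta(h)/\log|h|>4d$.
\end{example}

\begin{proof}
By the spectral representation of \citet{deHaan}, there are nonnegative variables $W_0,W_h$ of mean one with
\[
P(U_0\le e^{-x},U_h\le e^{-y})=\exp\{-E\max(xW_0,yW_h)\},\qquad \rho(h)=E\min(W_0,W_h).
\]
For $x,y>0$ and $z=\max(x,y)$, this gives
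\[
H_h(e^{-x},e^{-y})=e^{-E\max(xW_0,yW_h)}\big(1-e^{-E\min(xW_0,yW_h)}\big)\le ze^{-z}\rho(h)\le\rho(h).
\]
The integral of $H_h$ over $[0,1]^2$ is $c(h)$. The last claim follows from $\rho(h)\le e^{-\delta(h)/2}$.
\end{proof}

The optimality in Theorem \ref{thm.sharp} concerns the class of all associated fields. We do not claim that these rates are optimal among max-stable fields.

\section{Application}\label{sec.app}

In practice the empirical extremogram is compared across several thresholds, as in the rainfall study of \citet{CDG}. Theorem \ref{thm.clt} gives a limit that holds over a whole range of thresholds at once. For a fixed lag $h\ne0$, let
\[
\rho(h,t)=P(U_h>t\mid U_0>t),\qquad
\hat\rho_n(h,t)=\frac{\sum_{s\in\Lambda_n}\one\{U_s>t,\,U_{s+h}>t\}}{\sum_{s\in\Lambda_n}\one\{U_s>t\}},
\]
with $0/0=0$.

\begin{Proposition}
Under the assumptions of Theorem \ref{thm.clt}, for each $t_0\in(0,1)$ the process $n^{d/2}\{\hat\rho_n(h,\cdot)-\rho(h,\cdot)\}$ converges in $D[0,t_0]$ to a centered Gaussian process with continuous paths.
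\end{Proposition}

\begin{proof}
The field $X_s^*=\min(U_s,U_{s+h})$ is stationary and associated, and its marginal distribution function $F^*$ is 2-Lipschitz. The functions $2(U_s+U_{s+h})\pm F^*(X^*_s)$ are nondecreasing, so Proposition \ref{prop.newman}(i) gives
\[
\cov\big(F^*(X^*_0),F^*(X^*_k)\big)\le4\{2c(k)+c(k+h)+c(k-h)\}.
\]
Thus $X^*$ satisfies (\textbf{CG}), and Theorem \ref{thm.clt} applies to its empirical process $G_n^*$. Proposition \ref{prop.fidi} gives joint Gaussian limits for the finite-dimensional distributions of $(G_n,G_n^*)$, so the pair converges jointly. With probability tending to one, for all $t\le t_0$,
\[
n^{d/2}\{\hat\rho_n(h,t)-\rho(h,t)\}=\frac{\rho(h,t)G_n(t)-G_n^*(F^*(t))}{1-t-n^{-d/2}G_n(t)} .
\]
The claim follows from the continuous mapping theorem.
\end{proof}

\section{Appendix: Proofs}

We rely on two known facts about associated variables.

\begin{Proposition}[\citet{Newman80,Newman84}]\label{prop.newman}
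\ 
\begin{itemize}
\item[(i)] Let $\Phi,\Psi,T,T'$ be square integrable functions of an associated vector. If $T\pm\Phi$ and $T'\pm\Psi$ are nondecreasing, then $|\cov(\Phi,\Psi)|\le\cov(T,T')$.
\item[(ii)] If $\{Y_s,s\in\Z^d\}$ is real-valued, centered, strictly stationary and associated, with $\sigma^2=\sum_hEY_0Y_h<\infty$, then $n^{-d/2}\sum_{s\in\Lambda_n}Y_s\xrightarrow{d}N(0,\sigma^2)$.
\end{itemize}
\end{Proposition}

From now on the assumptions of Theorem \ref{thm.clt} are in force, and $C$ denotes a constant that depends only on $d$ and may change between occurrences.

\medskip
\noindent\textbf{Counts and oscillations.} An \textit{interval} is a set $I=(a,b]\subset\R$, with length $|I|=b-a$. A \textit{family} is a finite collection of disjoint intervals. For finite $Q\subset\Z^d$, $t\in\R$ and $\ell>0$, define
\begin{gather*}
\nu_Q(I)=\sum_{s\in Q}\one\{U_s\in I\},\qquad S_Q(t)=\sum_{s\in Q}\big(\one\{U_s\le t\}-P(U_0\le t)\big),\\
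S_Q(I)=S_Q(b)-S_Q(a),\qquad O_Q(I)=\sup_{x,y\in[a,b]}|S_Q(y)-S_Q(x)|,\qquad S_Q^\ell(t)=\frac1\ell\int_t^{t+\ell}S_Q(x)\,dx .
\end{gather*}
The function $S_Q$ vanishes outside $[0,1]$. The oscillation $O_Q(I)$ is subadditive over disjoint sets $Q$ and over adjacent intervals $I$. If $\#Q\le N$ and $x\le y$, then $-N(y-x)\le S_Q(y)-S_Q(x)\le\nu_Q((x,y])$. Consequently
\begin{gather}
S_Q^\ell(t-\ell)-N\ell\le S_Q(t)\le S_Q^\ell(t)+N\ell,\label{sandwich}\\
O_Q(I)\le\max\{\nu_Q(I),N|I|\},\qquad E\nu_Q(I)\le N|I|.\label{osc.count}
\end{gather}

\medskip
\noindent\textbf{A local covariance inequality.} Call a function $\Phi$ of $(U_s)_{s\in Q}$ \textit{$\kappa$-Lipschitz on $J$} if any change of its arguments changes $\Phi$ by at most $\kappa$ times the $L^1(J)$ norm of the change in $S_Q$. Increasing the arguments decreases $S_Q$ pointwise, so the functions $-\kappa\int_JS_Q\pm\Phi$ are then nondecreasing. If also $\Psi$ is a function of $(U_s)_{s\in Q'}$ that is $\kappa'$-Lipschitz on $J'$, Proposition \ref{prop.newman}(i) gives
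\begin{equation}\label{local.cov}
|\cov(\Phi,\Psi)|\le\kappa\kappa'\,\pi_{Q,Q'}(J\times J'),\qquad \pi_{Q,Q'}(dx,dy)=E[S_Q(x)S_{Q'}(y)]\,dx\,dy .
\end{equation}
The measure $\pi_{Q,Q'}$ is nonnegative. Since $-\int_\R S_Q=\sum_{s\in Q}(U_s-1/2)$, its total mass is $\sum_{s\in Q,s'\in Q'}c(s'-s)$.

\medskip
\noindent\textbf{Scales.} Let $K\ge5$ be the smallest integer for which $q=K^d\ge500\cdot8^{d+1}$, and put $R=10^{10}q^5$. For $j\in\Z$ let
\[
L_j=K^j,\qquad N_j=q^j,\qquad \beta_j=2^{-j}+\sum_{i\ge0}2^{-|i-j|}\{N_iu(L_i)\}^{1/2}.
\]
By (\textbf{CG}), $\sum_{j\ge0}\beta_j<\infty$. For all $j\in\Z$,
\begin{equation}\label{beta}
\tfrac12\le\beta_{j+1}/\beta_j\le2,\qquad N_ju(L_j)\le\beta_j^2 .
\end{equation}
For $j<0$ the last inequality holds because $u(L_j)=u(1)$ and $\beta_j^2\ge4^ju(1)\ge q^ju(1)$.

For $j\ge0$, let $\Q_j$ be the collection of all subsets of translates of $\{1,\dots,L_j\}^d$. Cutting a cube into $q$ subcubes divides any $Q\in\Q_{j+1}$ into \textit{blocks} $Q_p\in\Q_j$, $p\in\{1,\dots,K\}^d$. If $|p-p'|\ge2$, the two blocks are at distance at least $L_j$, so that
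\begin{equation}\label{mass}
\pi_{Q_p,Q_{p'}}(\R^2)\le\beta_j^2 .
\end{equation}
For real numbers $y_p$, for $\lambda>0$ and $\mu=\lambda/(2q)$, we have
\begin{equation}\label{dichotomy}
\Big(\sum_py_p-\lambda\Big)_+\le\sum_p\big(y_p-2^{-d-1}\lambda\big)_++q\lambda\sum_{|p-p'|\ge2}\one\{y_p>\mu,\ y_{p'}>\mu\}.
\end{equation}
This is clear if one of the indicators is nonzero. Otherwise at most $2^d$ of the $y_p$ exceed $\mu$, and the others sum to at most $\lambda/2$, which again gives (\ref{dichotomy}).

\subsection{Appendix A: Anticlustering and the variance of increments}

The first proposition limits how many observations can fall into the same interval. For $j\ge0$ define
\[
B_j=\sup\ \lambda^3\sum_{I\in\F}E\big(\nu_Q(I)-RN_j|I|-\lambda\big)_+,
\]
where the supremum is over $Q\in\Q_j$, $\lambda>0$ and all families $\F$.

\begin{Proposition}\label{prop.B}
We have $B_j\le CN_j^2\beta_j^2$ for all $j\ge0$.
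\end{Proposition}

\begin{proof}
For a single site only $\lambda<1$ matters and $\sum_IE\nu_Q(I)\le1$, so $B_0\le1$. Now take $Q\in\Q_{j+1}$, a family $\F$ and $\lambda>0$. Write
\[
N=N_j,\qquad \mu=\frac{\lambda}{2q},\qquad \delta=\frac{\mu}{8RN},\qquad e_p(I)=\nu_{Q_p}(I)-RN|I| .
\]
We claim that for $|p-p'|\ge2$,
\begin{equation}\label{collision.B}
\sum_{I\in\F}P\big(e_p(I)>\mu,\ e_{p'}(I)>\mu\big)\le\big(7\cdot4^4R^{-1}B_j+CN^2\beta_j^2\big)\mu^{-4}.
\end{equation}

We sort the intervals into groups, each contained in an interval $J$. An interval $I$ with $|I|\ge\delta$ forms its own group, with $J=I$. The shorter intervals with left endpoint in $[k\delta,(k+1)\delta)$ form one group, with $J=(k\delta,(k+2)\delta]$. Let $J^*$ be $J$ extended by $\delta$ on both sides. The $J^*$ of the first kind split into three families, and those of the second kind into four.

Let $\psi_J$ be the continuous function that is 1 on $J$, is 0 outside $J^*$, and is linear on the two margins. Put
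\[
Y_p(J)=\sum_{s\in Q_p}\psi_J(U_s)-RN|J^*|\ \le\ e_p(J^*).
\]
Up to a constant, $Y_p(J)$ equals $-\int\psi_J'S_{Q_p}$, so it is $\delta^{-1}$-Lipschitz on $J^*$. If $m\ge1$ intervals of the group satisfy $e_p(I)>\mu$, then for either kind of group
\[
Y_p(J)\ge m\mu-4RN\delta=(m-1/2)\mu .
\]
With $g(y)=(4y/\mu-1)_+$, this implies $g(Y_p(J))\ge m$. So the number of intervals in the group for which both $e_p$ and $e_{p'}$ exceed $\mu$ is at most $g(Y_p(J))\min\{g(Y_{p'}(J)),1\}$. By (\ref{local.cov}), its mean is at most
\[
Eg(Y_p(J))\,P\big(e_{p'}(J^*)>0\big)+\Big(\frac4{\mu\delta}\Big)^2\pi_{Q_p,Q_{p'}}(J^*\times J^*).
\]
Markov's inequality gives $P(e_{p'}(J^*)>0)\le1/R$. The definition of $B_j$, applied to each of the seven families, gives $\sum_JEg(Y_p(J))\le7(4/\mu)^4B_j$. By (\ref{mass}), the masses of the squares $J^*\times J^*$ sum to at most $7\beta_j^2$. This proves (\ref{collision.B}).

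Since $\sum_pe_p(I)=\nu_Q(I)-RN_{j+1}|I|$, inequalities (\ref{dichotomy}) and (\ref{collision.B}) yield
\[
B_{j+1}\le8^{d+1}qB_j+16q^7\big(7\cdot4^4R^{-1}B_j+CN_j^2\beta_j^2\big)\le\tfrac18q^2B_j+CN_j^2\beta_j^2 .
\]
By (\ref{beta}), the ratios $b_j=B_j/(N_j\beta_j)^2$ satisfy $b_{j+1}\le b_j/2+C$. As $b_0\le1$, they are bounded.
\end{proof}

Part (ii) of the next result takes the place of the anticlustering condition of \citet{CDG}.

\begin{Proposition}\label{prop.AC}
Let $\F$ be a family of $M\ge1$ intervals, each of length at most $\ell$.
\begin{itemize}
\item[(i)] For $j\ge0$ and $Q\in\Q_j$, $\ \displaystyle\sum_{I\in\F}E\nu_Q(I)^2\le C\big(MN_j^2\ell^2+\beta_j^2\ell^{-2}\big)$.
\item[(ii)] For $j\in\Z$, $\ \displaystyle\sum_{I\in\F}\sum_{|h|\le L_j}P(U_0\in I,U_h\in I)\le C\Big(MN_j\ell^2+\frac{\beta_j^2}{N_j\ell^2}\Big)$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) Put $\lambda=RN_j\ell$. For $\nu\ge0$,
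\[
\nu^2\le8\lambda^2+2(\nu-2\lambda)_+^2=8\lambda^2+4\int_\lambda^\infty(\nu-\lambda-y)_+\,dy .
\]
Hence the sum is at most $8M\lambda^2+2B_j\lambda^{-2}$, and Proposition \ref{prop.B} applies.

(ii) For $j\ge0$, a cube of side $L_{j+1}$ contains at least $N_j$ pairs at each lag $|h|\le L_j$. Apply (i) to this cube and use (\ref{beta}). For $j<0$ only $h=0$ occurs, so the left side is at most 1, while the expression in parentheses is at least $2\sqrt M\beta_j\ge1$.
\end{proof}

We now sum over all lags. Write $c_h(I)=\cov(\one\{U_0\in I\},\one\{U_h\in I\})$.

\begin{Proposition}\label{prop.var}
There is a finite function $V$ on $(0,\infty)$, with $V(\eta)\to0$ as $\eta\to0$, such that every family $\F$ of intervals of length at most $\eta$ satisfies
\begin{equation}\label{sum.lags}
\sum_{I\in\F}\sum_{h\in\Z^d}c_h(I)_+\le V(\eta)\sqrt{\#\F}.
\end{equation}
In particular, $\sum_{I\in\F}ES_Q(I)^2\le\#Q\,V(\eta)\sqrt{\#\F}$ for every finite $Q\subset\Z^d$.
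\end{Proposition}

\begin{proof}
Let $M=\#\F\ge1$ and $\mathcal H_j=\{h:2L_j\le|h|<2L_{j+1}\}$. We will show that
\begin{equation}\label{shell}
\sum_{I\in\F}\sum_{h\in\mathcal H_j}c_h(I)_+\le C\sqrt M\beta_j,\qquad j\ge0 .
\end{equation}
For any single lag, $\sum_Ic_h(I)_+\le\sum_IP(U_0\in I)\le\min(1,M\eta)\le\sqrt{M\eta}$. So (\ref{shell}) gives (\ref{sum.lags}) with
\[
V(\eta)=\inf_{m\ge0}\Big\{(4L_m)^d\sqrt\eta+C\sum_{j\ge m}\beta_j\Big\},
\]
which tends to 0 with $\eta$. To prove (\ref{shell}), fix $j$ and put
\[
N=N_{j+2},\quad \beta=\beta_{j+2},\quad w=(\beta/N)^{1/2}M^{-1/4},\quad
\mathcal E=\sqrt MN\beta=MN^2w^2=\beta^2w^{-2}.
\]

\textbf{Step 1}. Reduction to separated levels.

By Proposition \ref{prop.AC}(ii) at scale $j+2$, the intervals with $|I|\le w$ contribute at most $C\sqrt M\beta$ to (\ref{shell}). For a longer interval $I=(a,b]$ we use $H_h\ge0$ to get $c_h(I)_+\le H_h(a,a)+H_h(b,b)$. The left endpoints of the longer intervals are at least $w$ apart, and so are their right endpoints.

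Let $Q=\{1,\dots,L_j\}^d$ and $Q'=Q+\mathcal H_j$, and write $S=S_Q$, $\tilde S=S_{Q'}$ and $\pi=\pi_{Q,Q'}$. Both sets belong to $\Q_{j+2}$. They are at distance at least $L_j$, so $\pi(\R^2)\le\beta_j^2\le16\beta^2$. Also $N_j\sum_{h\in\mathcal H_j}H_h(t,t)\le E[S(t)\tilde S(t)]$. It therefore suffices to prove
\begin{equation}\label{levels}
\sum_{t\in T}E[S(t)\tilde S(t)]\le C\mathcal E
\end{equation}
for every set $T\subset\R$ of at most $M$ points that are at least $w$ apart.

Let $\Delta_t=S(t)-S^w(t)$ and $\tilde\Delta_t=\tilde S(t)-\tilde S^w(t)$. Since $E[S^w(t)\tilde S^w(t)]\ge0$,
\[
E[S(t)\tilde S(t)]\le E[\Delta_t\tilde\Delta_t]+E[S^w(t)\tilde S(t)]+E[S(t)\tilde S^w(t)].
\]
We have $|\Delta_t|\le O_Q((t,t+w])$, and these intervals are disjoint. By (\ref{osc.count}) and Proposition \ref{prop.AC}(i), $\sum_tE\Delta_t^2\le C\mathcal E$, and the same holds for $\tilde\Delta$. This bounds the sum of the first terms. The argument below is symmetric in $Q$ and $Q'$, so we only need to bound $\sum_tE[S^w(t)\tilde S(t)]$. Since $|S^\ell|\le N/\ell$, we have the uniformly convergent expansion
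\[
S^w(t)=\sum_{k\ge0}Z_{k,t},\qquad Z_{k,t}=S^{\ell_k}(t)-S^{2\ell_k}(t),\qquad \ell_k=2^kw .
\]

\textbf{Step 2}. Near and far lags in the variance of $Z_{k,t}$.

Fix $k$, and write $\ell=\ell_k$ and $J_t=(t,t+2\ell]$. Then $Z_{k,t}=\int\chi S$, where $\chi$ equals $1/(2\ell)$ on the left half of $J_t$, $-1/(2\ell)$ on the right half, and 0 elsewhere. Thus $Z_{k,t}$ is $\ell^{-1}$-Lipschitz on $J_t$, and
\[
Z_{k,t}=\sum_{s\in Q}\{\phi(U_s)-E\phi(U_s)\},\qquad \phi(x)=\int_x^\infty\chi(y)\,dy .
\]
The function $\phi$ vanishes outside $J_t$ and satisfies $|\phi|\le1$. So $\cov(\phi(U_0),\phi(U_h))\le P(U_0\in J_t,U_h\in J_t)$. We use this bound for near lags and (\ref{local.cov}) for far lags. For any $i\in\Z$,
\[
EZ_{k,t}^2\le N\Big[\sum_{|h|\le L_i}P(U_0\in J_t,U_h\in J_t)+\ell^{-2}\sum_{|h|>L_i}\pi_{\{0\},\{h\}}(J_t\times J_t)\Big].
\]
The intervals $J_t$, $t\in T$, split into at most $2^{k+1}$ families. By Proposition \ref{prop.AC}(ii) and (\ref{beta}),
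\[
\sum_{t\in T}EZ_{k,t}^2\le CN\Big(MN_i\ell^2+\frac{2^k\beta_i^2}{N_i\ell^2}\Big).
\]
Choose $m\ge0$ with $q^m\le2^k<q^{m+1}$, and take $i=j+2-m$. Then $N_i=Nq^{-m}$ and $\beta_i\le2^m\beta$. The right side is at most $C\mathcal E\{4^kq^{-m}+2^{-k}(4q)^m\}\le C2^k\mathcal E$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Z.L1}
\sum_{t\in T}E|Z_{k,t}|\le C2^{k/2}MNw .
\end{equation}

\textbf{Step 3}. One-sided smoothing of $\tilde S$.

Let $v=2^{-3k/4}w$ and $Z=Z_{k,t}$. By (\ref{sandwich}),
\[
Z\tilde S(t)\le Z_+\tilde S^v(t)-Z_-\tilde S^v(t-v)+Nv|Z| .
\]
The variables $Z_\pm$ are $\ell^{-1}$-Lipschitz on $J_t$. The two averages of $\tilde S$ are centered, and are $v^{-1}$-Lipschitz on $(t,t+v]$ and $(t-v,t]$ respectively. Hence (\ref{local.cov}) gives
\[
E[Z_{k,t}\tilde S(t)]\le(\ell v)^{-1}\pi\big(\R\times(t-v,t+v]\big)+NvE|Z_{k,t}| .
\]
Since $v\le w$, no point lies in more than two of the intervals $(t-v,t+v]$. With (\ref{Z.L1}) we obtain
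\[
\sum_{t\in T}E[Z_{k,t}\tilde S(t)]\le\frac{32\beta^2}{\ell v}+C2^{k/2}MN^2wv\le C2^{-k/4}\mathcal E .
\]
Summing over $k$ proves (\ref{levels}), and hence (\ref{shell}).
\end{proof}

\subsection{Appendix B: Proof of Theorem \ref{thm.clt}}

We first pass from increments to oscillations. Fix $\eta>0$ and, for $j\ge0$, define
\[
A_j(\eta)=\sup\ \lambda^3\sum_{I\in\F}E\big(O_Q(I)-\lambda\big)_+ .
\]
The supremum is over $Q\in\Q_j$, $\lambda>0$ and families $\F$ of intervals of length at most $\eta$. For such $Q$ and $\F$, Markov's inequality gives
\begin{equation}\label{A.markov}
\sum_{I\in\F}P\big(O_Q(I)>2\lambda\big)\le A_j(\eta)\lambda^{-4}.
\end{equation}

\begin{Proposition}\label{prop.A}
The sequence $A_j(\eta)/N_j^2$ is bounded, and $\limsup_{j\to\infty}A_j(\eta)/N_j^2\le CV(\eta)^2$.
\end{Proposition}

\begin{proof}
We omit $\eta$ from the notation. For a single site, $O_Q(I)\le1$ and $EO_Q(I)\le2P(U_0\in I)$, so $A_0\le2$. Suppose $A_j<\infty$. Take $Q\in\Q_{j+1}$, $\lambda>0$ and a family $\F$ of intervals of length at most $\eta$. Write $O_p=O_{Q_p}$ and
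\[
N=N_j,\qquad \mu=\frac{\lambda}{2q},\qquad \mu_0=\frac{\mu}{12},\qquad \delta=\frac{\mu}{8RN}.
\]

\textbf{Step 1}. Subdivide until large oscillations are unlikely.

Let $f(I)=\sum_pE(O_p(I)-\mu_0)_+$. By subadditivity and (\ref{osc.count}), $b\mapsto f((a,b])$ is continuous and tends to 0 as $b\downarrow a$. Process each $I\in\F$ from the left. As long as the remaining interval has $f>\mu_0/R$, cut off an initial piece with $f=\mu_0/R$. The sum of $f$ over any finite set of pieces is at most $qA_j\mu_0^{-3}$. So the procedure stops, and the total number of cuts is at most
\[
M=qRA_j\mu_0^{-4}.
\]
Let $\F'$ be the family of all resulting pieces, including the remainders. Then
\begin{equation}\label{small.prob}
P\big(O_p(J)>\mu/6\big)\le1/R\qquad\text{for all } J\in\F' \text{ and all } p .
\end{equation}
Let $D(I)$ be the oscillation of $S_Q$ over the cut points in $I$, with $D(I)=0$ if there are none. Then $O_Q(I)\le D(I)+2\max_JO_Q(J)$, where $J$ runs over the pieces of $I$. Hence
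\begin{equation}\label{A.split}
\sum_{I\in\F}E\big(O_Q(I)-3\lambda\big)_+\le\lambda^{-1}\sum_{I\in\F}ED(I)^2+2\sum_{J\in\F'}E\big(O_Q(J)-\lambda\big)_+ .
\end{equation}

\textbf{Step 2}. Bound the oscillation over the cut points.

We use the dyadic decomposition of Rademacher and Menshov. If $t_0<\dots<t_m$ are the cut points in $I$, let $\F_l(I)$ consist of the intervals $(t_{i2^l},t_{(i+1)2^l}]$ with $i\ge0$ and $(i+1)2^l\le m$. Each $(t_0,t_k]$ is a disjoint union of such intervals, at most one for each $l\ge0$. Therefore
\[
D(I)\le2\sum_{l\ge0}\Big(\sum_{J\in\F_l(I)}S_Q(J)^2\Big)^{1/2}.
\]
For fixed $l$, the union of the $\F_l(I)$ is a family of at most $2^{-l}M$ intervals of length at most $\eta$. Minkowski's inequality and Proposition \ref{prop.var} give
\begin{equation}\label{grid}
\sum_{I\in\F}ED(I)^2\le4\Big(\sum_{l\ge0}\big(qNV\sqrt{2^{-l}M}\big)^{1/2}\Big)^2\le CNV\sqrt{A_j}\,\lambda^{-2}.
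\end{equation}

\textbf{Step 3}. Show that for $|p-p'|\ge2$,
\begin{equation}\label{collision.A}
\sum_{J\in\F'}P\big(O_p(J)>\mu,\ O_{p'}(J)>\mu\big)\le\big(9\cdot12^4R^{-1}A_j+CN^2\beta_j^2\big)\mu^{-4}.
\end{equation}

If $|J|<\delta$ and $O_p(J)>\mu$, then $\nu_{Q_p}(J)>\mu$ by (\ref{osc.count}), and so $\nu_{Q_p}(J)-RN|J|-\mu/4\ge\mu/4$. By Proposition \ref{prop.B}, these pieces contribute at most $(4/\mu)^4B_j\le CN^2\beta_j^2\mu^{-4}$.

Now consider the pieces $J=(a,b]$ with $|J|\ge\delta$. Put $J^*=(a-\delta,b+\delta]$ and
\[
Y_p(J)=\sup_{x,y\in[a-\delta,b]}\big|S_{Q_p}^\delta(y)-S_{Q_p}^\delta(x)\big| .
\]
This variable is $(2/\delta)$-Lipschitz on $J^*$. By (\ref{sandwich}) and $2N\delta\le\mu/4$,
\[
O_p(J)-\mu/4\le Y_p(J)\le O_p(J^*).
\]
With $g(y)=\min\{(4y/\mu-2)_+,1\}$, it follows that
\[
\one\{O_p(J)>\mu\}\le g(Y_p(J))\le\one\{O_p(J^*)>\mu/2\}.
\]
By (\ref{local.cov}), the term of $J$ in (\ref{collision.A}) is at most
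\[
P\big(O_p(J^*)>\mu/2\big)P\big(O_{p'}(J^*)>\mu/2\big)+\Big(\frac8{\mu\delta}\Big)^2\pi_{Q_p,Q_{p'}}(J^*\times J^*).
\]

If the oscillation over $J^*$ exceeds $\mu/2$, then it exceeds $\mu/6$ over $J$ or over one of the two margins of length $\delta$. For a margin this has probability at most $6N\delta/\mu\le1/R$, by (\ref{osc.count}). Together with (\ref{small.prob}), we get $P(O_{p'}(J^*)>\mu/2)\le3/R$.

The pieces under consideration, their left margins and their right margins form three families of intervals of length at most $\eta$. So (\ref{A.markov}) gives $\sum_JP(O_p(J^*)>\mu/2)\le3A_j\mu_0^{-4}$. Finally, the $J^*$ split into three families, so by (\ref{mass}) the masses of the squares $J^*\times J^*$ sum to at most $3\beta_j^2$. This proves (\ref{collision.A}).

\medskip
\textbf{Step 4}. Close the recursion.

Since $O_Q(J)\le\sum_pO_p(J)$, inequalities (\ref{dichotomy}) and (\ref{collision.A}) give
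\[
\lambda^3\sum_{J\in\F'}E\big(O_Q(J)-\lambda\big)_+\le\big(8^{d+1}q+16\cdot9\cdot12^4q^7R^{-1}\big)A_j+CN^2\beta_j^2 .
\]
By the choice of $q$ and $R$, the coefficient of $A_j$ is at most $q^2/216$. Insert this bound and (\ref{grid}) into (\ref{A.split}), multiply by $(3\lambda)^3$ and take the supremum. The result is
\[
A_{j+1}\le\tfrac14q^2A_j+CN_j^2\beta_j^2+CN_jV\sqrt{A_j}.
\]
Thus $a_j=A_j/N_j^2$ satisfies
\[
a_{j+1}\le\tfrac14a_j+C\beta_j^2+CV\sqrt{a_j}\le\tfrac12a_j+C(\beta_j^2+V^2).
\]
Both claims follow because $\beta_j\to0$.
\end{proof}

For the finite-dimensional distributions we need the vector form of Newman's theorem. It is known, and we include the short deduction.

\begin{Proposition}\label{prop.fidi}
Let $\{Y_s,s\in\Z^d\}$ be a bounded, centered, strictly stationary $\R^k$-valued field whose coordinates together form an associated family. Suppose each coordinate field has summable covariances. Then $\Sigma=\sum_hE[Y_0Y_h^\top]$ is finite and $n^{-d/2}\sum_{s\in\Lambda_n}Y_s\xrightarrow{d}N(0,\Sigma)$.
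\end{Proposition}

\begin{proof}
The normalized sums have bounded second moments, so they are tight. All covariances are nonnegative, so Fatou's lemma shows that $\Sigma$ is finite. Let $\xi$ be a subsequential limit. For $a\in[0,\infty)^k$, Proposition \ref{prop.newman}(ii) applies to $a^\top Y_s$ and gives $a^\top\xi\sim N(0,a^\top\Sigma a)$. In particular the coordinates of $\xi$ are Gaussian, so $a\mapsto E\exp(a^\top\xi)$ is finite and analytic on $\R^k$. It equals $\exp(a^\top\Sigma a/2)$ on $[0,\infty)^k$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.clt}]
Applying (\ref{sum.lags}) to the single interval $(0,t]$ gives $\sum_hH_h(t,t)\le V(1)$. Proposition \ref{prop.fidi}, with coordinates $t_i-\one\{U_s\le t_i\}$, shows that $\Gamma$ is finite and that the finite-dimensional distributions of $G_n$ converge to the stated Gaussian laws.

For each $n$, let $j\ge0$ be the smallest integer with $n\le L_j$. Then $\Lambda_n\in\Q_j$ and $N_j\le qn^d$. Let $1/\eta$ be an integer, and let $\F$ be the partition of $(0,1]$ into intervals of length $\eta$. By (\ref{A.markov}) with $\lambda=xn^{d/2}$,
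\begin{equation}\label{modulus}
P\Big(\sup_{|t-t'|\le\eta}|G_n(t)-G_n(t')|>4x\Big)\le\sum_{I\in\F}P\big(O_{\Lambda_n}(I)>2xn^{d/2}\big)\le\frac{q^2A_j(\eta)}{N_j^2x^4}.
\end{equation}
Since $G_n(0)=0$, the case $\eta=1$ and Proposition \ref{prop.A} give (\ref{tail}). By the same proposition, the upper limit in $n$ of (\ref{modulus}) is at most $CV(\eta)^2x^{-4}$, which tends to 0 as $\eta\to0$. This bound on the modulus of continuity implies that $(G_n)$ is tight in $D[0,1]$ and that every limit has continuous paths (Theorem 15.5 of \citet{Billingsley}). Together with the finite-dimensional convergence, it proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bagai and Prakasa Rao(1991)]{BPR}
Bagai, I. and Prakasa Rao, B. L. S. (1991). Estimation of the survival function for stationary associated processes. \textit{Statist. Probab. Lett.} 12, 385--391.

\bibitem[Billingsley(1968)]{Billingsley}
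Billingsley, P. (1968). \textit{Convergence of Probability Measures}. Wiley, New York.

\bibitem[Cho et~al.(2014)]{CDG}
Cho, Y., Davis, R. A. and Ghosh, S. (2014). Asymptotic properties of the empirical spatial extremogram. arXiv:1408.0412.

\bibitem[Cox and Grimmett(1984)]{CG}
Cox, J. T. and Grimmett, G. (1984). Central limit theorems for associated random variables and the percolation model. \textit{Ann. Probab.} 12, 514--528.

\bibitem[Davis and Mikosch(2009)]{DM}
Davis, R. A. and Mikosch, T. (2009). The extremogram: a correlogram for extreme events. \textit{Bernoulli} 15, 977--1009.

\bibitem[de Haan(1984)]{deHaan}
de Haan, L. (1984). A spectral representation for max-stable processes. \textit{Ann. Probab.} 12, 1194--1204.

\bibitem[Demichev(2014)]{Dem14}
Demichev, V. P. (2014). An optimal estimate for the covariance of indicator functions of associated random variables. \textit{Theory Probab. Appl.} 58.

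\bibitem[Demichev(2015)]{Dem15}
Demichev, V. P. (2015). Functional central limit theorem for excursion set volumes of quasi-associated random fields. \textit{J. Math. Sci.} 204.

\bibitem[Esary et~al.(1967)]{EPW}
Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association of random variables, with applications. \textit{Ann. Math. Statist.} 38, 1466--1474.

\bibitem[Hoffmann-J{\o}rgensen(1974)]{HJ}
Hoffmann-J{\o}rgensen, J. (1974). Sums of independent Banach space valued random variables. \textit{Studia Math.} 52, 159--186.

\bibitem[Louhichi(2000)]{Louhichi}
Louhichi, S. (2000). Weak convergence for empirical processes of associated sequences. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 36, 547--567.

\bibitem[Marshall and Olkin(1983)]{MO}
Marshall, A. W. and Olkin, I. (1983). Domains of attraction of multivariate extreme value distributions. \textit{Ann. Probab.} 11, 168--177.

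\bibitem[Meschenmoser and Shashkin(2011)]{MS}
Meschenmoser, D. and Shashkin, A. (2011). Functional central limit theorem for the volume of excursion sets generated by associated random fields. \textit{Statist. Probab. Lett.} 81, 642--646.

\bibitem[Newman(1980)]{Newman80}
Newman, C. M. (1980). Normal fluctuations and the FKG inequalities. \textit{Comm. Math. Phys.} 74, 119--128.

\bibitem[Newman(1984)]{Newman84}
Newman, C. M. (1984). Asymptotic independence and limit theorems for positively and negatively dependent random variables. In \textit{Inequalities in Statistics and Probability} (Y. L. Tong, ed.), 127--140. IMS, Hayward.

\bibitem[Oliveira and Suquet(1995)]{OS}
Oliveira, P. E. and Suquet, C. (1995). $L^2(0,1)$ weak convergence of the empirical process for dependent variables. In \textit{Wavelets and Statistics}, Lecture Notes in Statist. 103, 331--344. Springer, New York.

\bibitem[Shao and Yu(1996)]{ShaoYu}
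Shao, Q.-M. and Yu, H. (1996). Weak convergence for weighted empirical processes of dependent sequences. \textit{Ann. Probab.} 24, 2098--2127.

\bibitem[Yu(1993)]{Yu}
Yu, H. (1993). A Glivenko--Cantelli lemma and weak convergence for empirical processes of associated sequences. \textit{Probab. Theory Related Fields} 95, 357--370.

\end{thebibliography}

\end{document}
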